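\documentclass[a4paper,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]
\newcommand{\wt}{\widetilde}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\rec}{\mathrm{rec}}

\begin{document}

\title{Dark energy era in entropic cosmology: a background resolution of Hubble tension with unchanged CMB angular scales and standard nucleosynthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an entropy of the apparent horizon that raises the Hubble constant to its locally measured value while keeping the acoustic, damping and equality angles of the cosmic microwave background exactly at their Planck values. Nucleosynthesis, the matter and radiation densities, and atomic physics remain standard. The BAO ruler may be shortened by any amount up to $9\%$, and the expansion history at $z\le4$ may be prescribed freely within a $5\%$ band. The construction is non-perturbative and includes the response of recombination to the modified expansion, which we control through a comparison inequality for the Peebles equation. We also find an obstruction for every entropy without an inflection point: a convex entropy spoils nucleosynthesis, while a concave one retains the excess damping of a constant rescaling of Newton's constant. The obstruction covers the dark energy model recently obtained from the four parameter generalized entropy. All results concern the background evolution.
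\end{abstract}

\maketitle

\section{Introduction}\label{SecI}

The gravitational field equations can be read as a thermodynamic relation on a horizon \cite{Jacobson}. In cosmology the relevant surface is the apparent horizon, and the Bekenstein-Hawking entropy $S$ of that surface gives the Friedmann equations \cite{CaiKim}. Any other function $S_\mathrm{h}(S)$ gives another cosmology. The Tsallis, R\'enyi, Barrow, Sharma-Mittal, Kaniadakis and Loop Quantum Gravity entropies have all been used in this way, and they arise as limits of a single four parameter function \cite{NOP}. Recent tests of such models against observations include \cite{Leizerovich,Prasanthan,Phukan}.

One motivation for these models is the Hubble tension. Planck finds $H_0=67.36\pm0.54$ km/s/Mpc within $\Lambda$CDM \cite{Planck}, whereas local measurements give $73.04\pm1.04$ \cite{Riess} and $73.50\pm0.81$ km/s/Mpc \cite{H0DN}. Adhikary, Das, Odintsov and Paul \cite{ADOP} obtained $H_0\approx73$ km/s/Mpc from the four parameter entropy, using chronometers, supernovae, baryon acoustic oscillations (BAO) and a compressed Planck likelihood. The entropy they fitted reduces to $S_\mathrm{h}=\sigma_0S$ with $\sigma_0\approx0.86$, which amounts to $G\to G/\sigma_0$ in the Friedmann equation. Such a rescaling almost preserves the acoustic angle of the cosmic microwave background (CMB) \cite{ZZ}, but it meets two difficulties that those datasets do not probe. First, it gives $G_\mathrm{BBN}/G\approx1.16$ if it holds during big bang nucleosynthesis (BBN), against the bound $0.99^{+0.06}_{-0.05}$ at $2\sigma$ \cite{Alvey}. Second, it enlarges the angular scale of Silk damping \cite{ZZ,Hou,Lamine}, unless the Thomson rate is rescaled as well \cite{CGK}.

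More generally, a faster early expansion, whether from early dark energy \cite{Poulin} or from a varying Newton constant \cite{Ballesteros,Braglia}, has to respect three angles: the acoustic angle $\theta_*$, the damping angle $\theta_\mathrm{D}$ and the equality angle $\theta_\eq$ \cite{KnoxMillea}. The work closest to ours is by Pedrotti \cite{Pedrotti}, who numerically reconstructed an expansion rate that approximately preserves their ratios. It rises around equality to about $15\%$ above $\Lambda$CDM, and he pointed out that a second transition is then needed in the dark ages. That reconstruction is of first order in $\delta H/H$, holds the ionization history and the redshift of last scattering fixed, and covers only the era before recombination.

In this paper we adopt the qualitative shape found in \cite{Pedrotti} and solve the problem exactly, from BBN to the present time. We show that (a) a horizon entropy exists which gives a prescribed $H_0$, BAO ruler and dark energy era, with standard BBN and with all three angles unchanged, and that (b) convex and concave entropies, including the one used in \cite{ADOP}, cannot avoid both difficulties. The main obstacle in (a) is that the damping length and the epochs of last scattering and baryon drag depend on $H(z)$ through a nonlinear kinetic equation. We bound this dependence analytically.

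The paper is arranged as follows. Sec.~\ref{SecII} gives the field equation for a general entropy, and Sec.~\ref{SecIII} derives the bounds on recombination. The entropy is introduced in Sec.~\ref{SecIV}, and results (a) and (b) are proved in Sec.~\ref{SecV}. Their observational consequences are given in Sec.~\ref{SecVI}, and we conclude in Sec.~\ref{SecVII}.

\section{Horizon thermodynamics and the field equation for a general entropy}\label{SecII}

A spatially flat FLRW universe has an apparent horizon of radius $1/H$, with $S=\pi/(GH^2)$. The energy crossing it in a time $dt$ is $4\pi(\rho+p)\,dt/H^2$. Equating this to $(H/2\pi)\,dS_\mathrm{h}$ \cite{CaiKim} gives the field equation used in \cite{ADOP},
\begin{equation}
\dot H\,S_\mathrm{h}'(S)=-4\pi G(\rho+p)\,,\label{field}
\end{equation}
where $\rho$ and $p$ refer to matter and radiation. An admissible entropy is increasing and vanishes as $S\to0$.

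A tilde will denote the Planck $\Lambda$CDM model. Throughout, the physical densities of baryons, dark matter and radiation, as well as the helium fraction, are those of this reference model. In particular, the redshift of equality never changes. Define
\begin{equation}
X=\frac{8\pi G}{3}\rho+\frac{\wt\Lambda}{3}=\wt H^2(z)\,.
\end{equation}
Energy conservation gives $\dot X=-8\pi GH(\rho+p)$, so that equation~(\ref{field}) becomes
\begin{equation}
H^2=\Phi(X)\,,\qquad \Phi'(X)=\frac{1}{S_\mathrm{h}'(S)}\,.\label{Phi}
\end{equation}
Since $S$ decreases with $X$, a convex (concave) entropy gives a convex (concave) $\Phi$, whatever the integration constant. The model fitted in \cite{ADOP} has a linear $\Phi$.

The relation can be inverted (see also \cite{Cruz}). Let $\Phi$ map $(0,\infty)$ onto itself, be continuous and piecewise $C^1$ with $\Phi'>0$, and have $\Phi'=1$ at large $X$. Then
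\begin{equation}
S_\mathrm{h}(S)=\int_0^S\frac{ds}{\Phi'\big(\Phi^{-1}(\pi/(Gs))\big)}\label{inverse}
\end{equation}
is admissible, equals $S$ for small horizons, and has $H^2=\Phi(X)$ as a solution.

\section{Recombination and the CMB scales for a modified expansion rate}\label{SecIII}

Let $d\eta=da/(a^2H)$ with $a=1$ today. Let $x$ be the number of free electrons per hydrogen nucleus, $\kappa=a\,n_\mathrm{H}\sigma_\mathrm{T}x$ the opacity, and $R=3\rho_\mathrm{b}/(4\rho_\gamma)$. The sound horizon and the damping length are \cite{HuSugiyama,Hou}
\begin{equation}
r_\mathrm{s}(a)=\int_0^a\frac{d\eta}{\sqrt{3(1+R)}}\,,\qquad
r_\mathrm{D}^2(a)=\int_0^a\frac{f\,d\eta}{\kappa}\,,\qquad
f=\frac{R^2+\frac{16}{15}(1+R)}{6(1+R)^2}\le\frac{8}{45}\,.
\end{equation}
Last scattering ($a_*$) and baryon drag ($a_d$) are defined by $\tau(a_*)=1$ and $\tau_d(a_d)=1$, where
\begin{equation}
\tau(a)=\int_a^{a_e}\kappa\,d\eta\,,\qquad \tau_d(a)=\int_a^{a_e}\frac{\kappa}{R}\,d\eta\,.
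\end{equation}
In every model we end these integrals at $a_e=1/200$, after recombination and before reionization. Writing $r_*=r_\mathrm{s}(a_*)$, $r_\mathrm{D}=r_\mathrm{D}(a_*)$, $k_\eq=a_\eq H(a_\eq)$ and $D_*=\int_{a_*}^1d\eta$, the three angles are
\begin{equation}
\theta_*=\frac{r_*}{D_*}\,,\qquad\theta_\mathrm{D}=\frac{r_\mathrm{D}}{D_*}\,,\qquad\theta_\eq=\frac{1}{k_\eq D_*}\,.
\end{equation}
The BAO ruler is $r_\mathrm{drag}=r_\mathrm{s}(a_d)$.

Table~\ref{tab:ref} lists the properties of the reference model that we take as input. With $y=a/a_\eq$, the Planck baryon density and helium fraction give $R=0.2\,y$ and $\kappa=4.5\,x/y^2$ Mpc$^{-1}$. Before dark energy matters,
\begin{equation}
a\wt H=\wt k_\eq\frac{\sqrt{1+y}}{\sqrt2\,y}\,,\qquad
\wt\eta=272.5\left(\sqrt{1+y}-1\right)\ \mathrm{Mpc}\,.\label{eta}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
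$\wt H_0=67.36$ km/s/Mpc & $\wt\Omega_\mathrm{m0}=0.3153$ & $\wt D_*=13870$ Mpc\\
$1+z_\eq=3400$ & $\wt k_\eq=0.01038$ Mpc$^{-1}$ & $\wt r_\mathrm{D}=7.10$ Mpc\\
$\wt z_*=1090$ & $\wt r_*=144.43$ Mpc & $\wt x(\wt z_*)\ge0.11$\\
$\wt z_d=1060$ & $\wt r_\mathrm{drag}=147.09$ Mpc & $\wt x(\wt z_d)\ge0.08$\\
\hline
\end{tabular}
\caption{The reference model, rounded from \cite{Planck}. The two inequalities are conservative bounds on the standard ionization history \cite{Seager}, in which these fractions are about $0.13$ and $0.10$.}
\label{tab:ref}
\end{table}

We describe recombination by the three-level atom \cite{Peebles,Seager}. Up to $a_i=1/1600$, where helium is already neutral, $x$ follows Saha equilibrium and is independent of $H$. For $a_i\le a\le a_e$, with matter at the radiation temperature,
\begin{equation}
\frac{dx}{d\ln a}=-\frac{C}{H}\,P(x)\,,\qquad P(x)=Ax^2-B(1-x)\,,\qquad
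C=\frac{\Gamma_{2s}+\Gamma_\alpha}{\Gamma_{2s}+\Gamma_\alpha+\Gamma_\mathrm{ion}}\,.\label{Peebles}
\end{equation}
Here $\Gamma_{2s}$ is the two-photon decay rate and $\Gamma_\alpha=KH/(1-x)$ is the Lyman-$\alpha$ escape rate. The coefficients $A$, $B$, $K$ and $\Gamma_\mathrm{ion}$ are positive functions of $a$ alone. Hence $C$ increases with $x$ and with $H$, while $C/H$ decreases with $H$. The solution starts on the Saha curve $P=0$, which falls with $a$, and so it stays above that curve. Thus $P\ge0$, $x<1$, and $x$ is non-increasing.

It is known that a faster expansion leaves more free electrons \cite{ZZ,Lamine}. We need a two-sided version of this fact for arbitrary expansion rates. For any constant $M\ge1$,
\begin{equation}
H_1\le H_2\le MH_1\ \text{ on }[a_i,a_e]\quad\Longrightarrow\quad x_1\le x_2\le Mx_1\ \text{ on }[a_i,a_e]\,.\label{comparison}
\end{equation}
To prove this, let $F_j(x)$ be the right hand side of the kinetic equation for $H_j$. Because $C/H$ decreases with $H$, we have $dx_1/d\ln a=F_1(x_1)\le F_2(x_1)$. The comparison theorem for scalar differential equations then gives $x_1\le x_2$. The upper bound is trivial as long as $Mx_1\ge1$. Once $Mx_1<1$, the inequality $1-Mx_1\le M^2(1-x_1)$ gives $P(Mx_1)\ge M^2P(x_1)$. Also $C(Mx_1,H_2)\ge C(x_1,H_1)$. Therefore
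\begin{equation}
F_2(Mx_1)\le-\frac{C(x_1,H_1)}{MH_1}\,M^2P(x_1)=\frac{d(Mx_1)}{d\ln a}\,,
\end{equation}
and the same theorem gives $x_2\le Mx_1$.

We next bound the displacement of $a_*$ and $a_d$. Equation~(\ref{eta}) gives
\begin{equation}
-\frac{d\wt\tau}{d\ln a}=\frac{613\,\wt x}{y\sqrt{1+y}}\,.\label{dtau}
\end{equation}
This decreases with $a$ and exceeds $10$ at $\wt a_*$, where $y=3.116$. So $\wt\tau(\wt a_*e^{-\delta})\ge1+10\delta$, and for $1\le M\le2$,
\begin{equation}
\tau\ge\wt\tau/M\ \text{ on }[a_i,a_e]\quad\Longrightarrow\quad a_*\ge\wt a_*\,e^{-(M-1)/10}\,.\label{shift}
\end{equation}
Similarly $-d\wt\tau_d/d\ln a>11.5$ between $\wt a_*$ and $\wt a_d$, so that $\wt\tau_d(\wt a_*)>1+11.5\ln(1091/1061)>1.3$.

Now suppose that $H=\nu\wt H$ on $[a_i,a_e]$, with a constant $1\le\nu\le1.3$. Equation~(\ref{comparison}) gives $\wt x\le x\le\nu\wt x$. Both optical depths have integrands proportional to $x/H$, so $\wt\tau/\nu\le\tau\le\wt\tau$ and $\wt\tau_d/\nu\le\tau_d\le\wt\tau_d$. Consequently,
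\begin{equation}
e^{-0.03}\,\wt a_*\le a_*\le\wt a_*\le a_d\le\wt a_d\,.\label{order}
\end{equation}
Moreover $x$ depends continuously on $\nu$, and so do $a_*$ and $a_d$, since the optical depths are strictly monotonic in $a$.

Finally we introduce the reference weights $W=\wt r_\mathrm{s}(a)/\wt r_*$ and $V=\wt r_\mathrm{D}^{\,2}(a)/\wt r_\mathrm{D}^{\,2}$, both equal to one at $\wt a_*$. The first has the closed form \cite{HuSugiyama}
\begin{equation}
W=\frac{1}{0.4103}\,\ln\frac{\sqrt{1+0.2y}+\sqrt{0.2(1+y)}}{1+\sqrt{0.2}}\,.
\end{equation}
It equals $0.005$ at $y=0.01$ and $0.359$ at $y=0.8$, and $dW/d\ln a<0.66$ for $a\le\wt a_*$. With equation~(\ref{order}) we obtain
\begin{equation}
\int_{y=0.01}^{y=0.8}dW>0.35\,,\qquad 0.98\le W(a_*)\le1\le W(a_d)\le b\equiv\frac{\wt r_\mathrm{drag}}{\wt r_*}=1.0184\,.\label{Wbounds}
\end{equation}
For $y\le1.25$ the plasma has $x\ge1$. Using also $f\le8/45$, $d\wt\eta\le\sqrt2\,dy/\wt k_\eq$ and $\wt r_\mathrm{D}^{\,2}>50$ Mpc$^2$, we get $V\le0.036\,y^3$ there. Hence
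\begin{equation}
V(y=1)\le0.036\,,\qquad V(y=1.25)\le0.071\,.\label{Vbounds}
\end{equation}

\section{Modified Friedmann equation corresponding to a broken area law}\label{SecIV}

Let $\lambda$ be the factor by which the BAO ruler is to be shortened, and let $H_\mathrm{L}(z)$ be the desired late time expansion rate. We allow any $\lambda$ and any $C^1$ function $H_\mathrm{L}$ such that
\begin{equation}
1<\lambda\le1.1\,,\qquad \frac{dH_\mathrm{L}}{dz}>0\quad\text{and}\quad\left|\frac{\lambda\wt H}{H_\mathrm{L}}-1\right|\le0.05\quad\text{for }0\le z\le4\,.\label{target}
\end{equation}
The departure from a uniform rescaling is measured by
\begin{equation}
u=\lambda\wt H/H\,.
\end{equation}
We assign values $u_j$ to this ratio at the eight fixed redshifts of Table~\ref{tab:nodes}. There are four parameters, restricted to
\begin{equation}
0.7\le u_\mathrm{R},\,u_\mathrm{M}\le1.4\,,\qquad0.976\le u_\eq\le1.019\,,\qquad0.85\le u_\rec\le\lambda\,.\label{box}
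\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$j$&1&2&3&4&5&6&7&8\\
\hline
$1+z_j$&340000&4250&3400&2720&200&100&10&5\\
$y_j$&0.01&0.8&1&1.25&17&34&340&680\\
$u_j$&$u_\mathrm{R}$&$u_\mathrm{R}$&$u_\eq$&$u_\rec$&$u_\rec$&$u_\mathrm{M}$&$u_\mathrm{M}$&$\lambda\wt H(4)/H_\mathrm{L}(4)$\\
\hline
\end{tabular}
\caption{The redshifts at which the slope of the entropy changes.}
\label{tab:nodes}
\end{table}

Put $X_j=\wt H^2(z_j)$, $H_j^2=\lambda^2X_j/u_j^2$ and $S_j=\pi/(GH_j^2)$. The entropy we propose is
\begin{equation}
S_\mathrm{h}(S)=\begin{cases}S\,,&S\le S_1\,,\\ S_\mathrm{h}(S_j)+\sigma_j\,(S-S_j)\,,&S_j\le S\le S_{j+1}\,,\end{cases}
\qquad\sigma_j=\frac{X_j-X_{j+1}}{H_j^2-H_{j+1}^2}\,,\label{entropy}
\end{equation}
for $j=1,\dots,7$. By equation~(\ref{Phi}), the modified Friedmann equation is
\begin{equation}
H^2=\begin{cases}H_1^2+(X-X_1)\,,&X\ge X_1\,,\\ H_j^2+(X-X_j)/\sigma_j\,,&X_{j+1}\le X\le X_j\,.\end{cases}\label{Friedmann}
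\end{equation}
For $S>S_8$ we continue the entropy through equation~(\ref{inverse}), taking $\Phi(\wt H^2(z))=H_\mathrm{L}^2(z)$ for $0\le z\le4$ and $\Phi\propto X$ for $X<\wt H_0^2$. In the simplest case, $H_\mathrm{L}=\lambda\wt H$, this last piece is linear with slope $\sigma_0=\lambda^{-2}$. The late universe is then that of \cite{ADOP}.

The entropy is admissible if $H_j>H_{j+1}$, that is, if $X_j/X_{j+1}>(u_j/u_{j+1})^2$. This is obvious for $j=1,4,6$. For $j=2,3$ the left side exceeds $2.1$, since $X\propto(1+y)/y^4$, and the right side is at most $(1.4/0.976)^2<2.06$. For $j=5,7$ the left side exceeds $7$, and the right side is at most $(1.1/0.7)^2<2.5$. Thus $S_\mathrm{h}$ is admissible throughout the range (\ref{box}). It also grows with time, because $\dot H<0$.

On each piece of equation~(\ref{Friedmann}), $u^{-2}$ is linear in $1/X$. Therefore $u$ lies between its values at the two ends of the piece, and it depends continuously and monotonically on each of them. On the first piece these end values are $\lambda$ (at $a=0$) and $u_\mathrm{R}$. The corners of $S_\mathrm{h}$ produce finite jumps in $\dot H$, while $H$ is continuous.

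\section{Dark energy era and a resolution of Hubble tension at the background level}\label{SecV}

Our main result is the following. \emph{For every $\lambda$ and $H_\mathrm{L}$ obeying (\ref{target}), the four parameters can be chosen in the range (\ref{box}) so that, with recombination governed by equation~(\ref{Peebles}),}
\begin{align}
&H(z)=H_\mathrm{L}(z)\quad(0\le z\le4)\,,\qquad r_\mathrm{drag}=\wt r_\mathrm{drag}/\lambda\,,\label{res1}\\
&\theta_*=\wt\theta_*\,,\qquad\theta_\mathrm{D}=\wt\theta_\mathrm{D}\,,\qquad\theta_\eq=\wt\theta_\eq\,,\label{res2}\\
&\big|H^2/\wt H^2-1\big|<10^{-8}\quad\text{at temperatures above }10\ \mathrm{keV}\,.\label{res3}
\end{align}

The first equality holds by construction. For equation~(\ref{res3}), the first line of (\ref{Friedmann}) gives $H^2/\wt H^2-1=(\lambda^2/u_\mathrm{R}^2-1)X_1/X$. The bracket is smaller than $1.5$ in magnitude, and $X_1/X<6\times10^{-9}$ for $1+z>4\times10^7$. BBN is therefore standard, which justifies keeping the reference helium fraction.

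For the other conditions, note that $d\eta=u\,d\wt\eta/\lambda$ and that $1/k_\eq$ is multiplied by $u_\eq/\lambda$. The three angles are unchanged if $r_*$, $r_\mathrm{D}$ and $D_*$ are multiplied by the same factor. Together with the condition on $r_\mathrm{drag}$, this gives four equations:
\begin{align}
\int_0^{a_d}u\,dW&=b\,,\label{C1}\\
\int_0^{a_*}u\,dW&=u_\eq\,,\label{C2}\\
I\equiv\int_0^{a_*}u\,\frac{\wt x}{x}\,dV&=\frac{u_\eq^2}{\lambda}\,,\label{C3}\\
\int_{a_*}^1u\,d\wt\eta&=u_\eq\wt D_*\,.\label{C4}
\end{align}
We solve them in turn.

\begin{itemize}
\item \underline{The BAO ruler}: Fix $u_\rec\in[0.85,\lambda]$. On $[a_i,a_e]$ we have $H=\nu\wt H$ with $\nu=\lambda/u_\rec\in[1,1.3]$. Hence $x$, $a_*$ and $a_d$ are continuous functions of $u_\rec$, do not depend on the other parameters, and obey equations~(\ref{order}) and (\ref{Wbounds}). We set
\begin{equation}
u_\eq=b-u_\rec\left[W(a_d)-W(a_*)\right]\,,\label{ueq}
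\end{equation}
which makes equation~(\ref{C1}) a consequence of equation~(\ref{C2}). The bracket lies between $0$ and $b-0.98$. Therefore $0.976\le u_\eq\le1.019$, as required, and $u_\eq\ge0.985$ when $u_\rec=0.85$.

\item \underline{The sound horizon}: The left side of equation~(\ref{C2}) is continuous and strictly increasing in $u_\mathrm{R}$. The interval on which $u=u_\mathrm{R}$ has weight greater than $0.35$. For $u_\mathrm{R}=1.4$ we have $u\ge0.85$ on the rest of $[0,a_*]$, so the left side is at least
\begin{equation}
0.85\times0.98+0.55\times0.35>1.025>u_\eq\,.
\end{equation}
For $u_\mathrm{R}=0.7$ we have $u\le1.1$ on the rest, so it is at most
\begin{equation}
1.1-0.4\times0.35=0.96<u_\eq\,.
\end{equation}
Equation~(\ref{C2}) thus has a unique solution $u_\mathrm{R}\in(0.7,1.4)$. By uniqueness, it depends continuously on $u_\rec$.

\item \underline{The damping length}: The difference $I-u_\eq^2/\lambda$ is now a continuous function of $u_\rec$ alone, and we show that it changes sign.

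At $u_\rec=0.85$ we have $u\le1.4$ for $y\le1$, $u\le1.02$ for $1\le y\le1.25$, and $u=0.85$ from there to $a_*$. Since $\wt x\le x$ and $a_*\le\wt a_*$, equation~(\ref{Vbounds}) gives
\begin{equation}
I\le0.85+0.17\times0.071+0.38\times0.036<0.876\,,\qquad\frac{u_\eq^2}{\lambda}\ge\frac{0.985^2}{1.1}>0.882\,.
\end{equation}

At $u_\rec=\lambda$ recombination is that of the reference model, so $u_\eq=1-(\lambda-1)(b-1)<1$. With $\epsilon=\lambda-u_\eq>0$, equation~(\ref{C2}) reads $\int_0^{a_*}(\lambda-u)\,dW=\epsilon$. If $u_\mathrm{R}\ge u_\eq$, then $\lambda-u\le\epsilon$ on $[0,a_*]$. If $u_\mathrm{R}<u_\eq$, then $u_\mathrm{R}\le u\le\lambda$ on $[0,a_*]$, and the integral gives $0.35(\lambda-u_\mathrm{R})\le\epsilon$. In both cases $\lambda-u\le\epsilon/0.35$. Since $u=\lambda$ from $y=1.25$ to $a_*$,
\begin{equation}
I\ge\lambda-\frac{0.071}{0.35}\,\epsilon>\lambda-\epsilon=u_\eq>\frac{u_\eq^2}{\lambda}\,.
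\end{equation}
Hence equation~(\ref{C3}) has a solution $u_\rec\in(0.85,\lambda)$.

\item \underline{The distance to last scattering}: The parameter $u_\mathrm{M}$ has not entered so far. Equation~(\ref{C4}) can be written as
\begin{equation}
\int_{a_*}^1(u-1)\,d\wt\eta+\left[\wt\eta(\wt a_*)-\wt\eta(a_*)\right]=(u_\eq-1)\wt D_*\,.
\end{equation}
The right side is smaller than $340$ Mpc in magnitude. By equations~(\ref{eta}) and (\ref{order}), the square bracket lies between $0$ and $7$ Mpc. The reference conformal time is less than $1100$ Mpc from $a_*$ to $z=99$, more than $3400$ Mpc from $z=99$ to $z=9$, and less than $9500$ Mpc afterwards. For $u_\mathrm{M}=1.4$ the left side is therefore at least
\begin{equation}
(-0.15\times1100+0.4\times3400-0.05\times9500)\ \mathrm{Mpc}=720\ \mathrm{Mpc}\,,
\end{equation}
and for $u_\mathrm{M}=0.7$ it is at most
\begin{equation}
(0.1\times1100-0.3\times3400+0.05\times9500+7)\ \mathrm{Mpc}=-428\ \mathrm{Mpc}\,.
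\end{equation}
By continuity a solution $u_\mathrm{M}\in(0.7,1.4)$ exists. This completes the proof of equations~(\ref{res1})--(\ref{res3}).
\end{itemize}

The dark energy density is $\rho_\mathrm{D}=3H^2/(8\pi G)-\rho$. For $H_\mathrm{L}=\lambda\wt H$, neglecting radiation and writing $\rho_\Lambda=\wt\Lambda/(8\pi G)$, we find at $z\le4$
\begin{equation}
\rho_\mathrm{D}=(\lambda^2-1)\rho_\mathrm{m}+\lambda^2\rho_\Lambda>0\,,\qquad\omega_\mathrm{D}=-\lambda^2\rho_\Lambda/\rho_\mathrm{D}\,.
\end{equation}
The deceleration parameter is that of the reference model. The universe starts to accelerate at $z=0.63$ and tends to a de Sitter phase. Other choices of $H_\mathrm{L}$ give other dark energy histories with the same matter content.

It is natural to ask whether a simpler entropy would do. Consider any admissible entropy, with any integration constant, and let $1<\lambda\le1.1$. We ask much less at late times than before: only that $H=\lambda\wt H$ at $z=0$ and at one redshift $z_\mathrm{B}\in[1,4]$. The function $\Phi(X)-\lambda^2X$ then vanishes at $\wt H_0^2$ and at $X_\mathrm{B}=\wt H^2(z_\mathrm{B})$.

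\begin{itemize}
\item \underline{A convex entropy spoils nucleosynthesis}: A convex function is non-negative beyond two of its zeros. Therefore $H\ge\lambda\wt H$ for all $z\ge z_\mathrm{B}$. For $H_0\ge73$ km/s/Mpc this means $G_\mathrm{BBN}/G\ge\lambda^2>1.17$, well outside the bound of \cite{Alvey}.

\item \underline{A concave entropy retains the excess damping}: Let a superscript $(\lambda)$ denote the uniform model $H=\lambda\wt H$. We show that for a concave entropy
\begin{equation}
\theta_\eq=\wt\theta_\eq\quad\Longrightarrow\quad\theta_\mathrm{D}>0.997\,\theta_\mathrm{D}^{(\lambda)}\,.\label{nogo}
\end{equation}
Concavity gives $u\le1$ for $0\le z\le z_\mathrm{B}$. Beyond $X_\mathrm{B}$, the ratio $(\Phi-\lambda^2X)/(X-X_\mathrm{B})$ is non-positive and non-increasing, and hence so is $(\Phi-\lambda^2X)/X$. Thus $u\ge1$ for $z\ge z_\mathrm{B}$, and $u$ is non-decreasing with $z$ there. Write $M=u(a_\eq)$. By equation~(\ref{dtau}) and $H\le1.1\wt H$, the interval $1\le y\le1.25$ is opaque, so $a_*>a_\eq$. The condition on $\theta_\eq$ reads $\int_{a_*}^1u\,d\wt\eta=M\wt D_*$. Bounding $u$ by $1$ below $z_\mathrm{B}$ and by $M$ above it, we get
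\begin{equation}
1-\frac1M\le\frac{\wt\eta(\wt a_*)-\wt\eta(a_*)}{3390\ \mathrm{Mpc}}\,,\label{Mbound}
\end{equation}
because the reference distance to $z=1$ exceeds $3390$ Mpc.

Since $a_*>a_\eq$, the numerator is below $168$ Mpc, and so $\lambda M<1.16$. On $[a_i,a_e]$ we have $H\le\lambda\wt H\le MH$. Equation~(\ref{comparison}) then gives $x\le x^{(\lambda)}\le Mx$, and therefore $\tau\ge\tau^{(\lambda)}/M\ge\wt\tau/1.16$. By equation~(\ref{shift}), $a_*\ge e^{-0.016}\wt a_*$. As $1/(a\wt H)<210$ Mpc for $a\le\wt a_*$, the numerator in (\ref{Mbound}) is in fact below $3.36$ Mpc. Hence $1-1/M<10^{-3}$.

It remains to compare the damping lengths. At equal $a\le a_e$ we have $r_\mathrm{D}(a)\ge r_\mathrm{D}^{(\lambda)}(a)$, since $H$ and $x$ are no larger than in the uniform model. To allow for the different end points, we use $dr_\mathrm{D}^2=f\,|d\tau|/\kappa^2$. For $a\le\wt a_*$, both the reference and the uniform model have $\kappa>0.0509$ Mpc$^{-1}$, so that $f/\kappa^2<69$ Mpc$^2$. From $\tau^{(\lambda)}(a_*)\le M$ we obtain
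\begin{equation}
r_\mathrm{D}^2\ge\big(r_\mathrm{D}^{(\lambda)}\big)^2-69(M-1)\ \mathrm{Mpc}^2>\big(r_\mathrm{D}^{(\lambda)}\big)^2-0.07\ \mathrm{Mpc}^2\,.
\end{equation}
In the same way, $x^{(\lambda)}\le\lambda\wt x$ and $\wt\tau(a_*^{(\lambda)})\le\lambda$ give
\begin{equation}
\big(r_\mathrm{D}^{(\lambda)}\big)^2\ge\lambda^{-2}\left[\wt r_\mathrm{D}^{\,2}-69(\lambda-1)\ \mathrm{Mpc}^2\right]>35\ \mathrm{Mpc}^2\,.
\end{equation}
Finally $D_*=M\wt D_*/\lambda\le MD_*^{(\lambda)}$, and equation~(\ref{nogo}) follows.
\end{itemize}

The excess in the uniform model is known. With a frozen ionization history, $\theta_\mathrm{D}^{(\lambda)}\propto\lambda^{1/2}$ \cite{Hou}. A full recombination calculation gives the exponent $0.30$ when the helium yield is allowed to respond, so that $n_\mathrm{H}\propto\lambda^{-0.23}$ \cite{Lamine}. Removing that response with the scaling $r_\mathrm{D}\propto n_\mathrm{H}^{-1/2}$ \cite{Hou} leaves about $0.19$. These published values imply an excess of about $1.5\%$ or more for $H_0=73$ km/s/Mpc. By equation~(\ref{nogo}), a concave entropy lowers $\theta_\mathrm{D}$ by less than $0.3\%$.

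The six entropies named in the Introduction have second derivatives of fixed sign, so each meets one of these two obstructions. The same is true of the power law $S^\beta$, to which \cite{ADOP} reduces the four parameter entropy
\begin{equation}
S_\mathrm{g}=\frac1\gamma\left[\left(1+\frac{\alpha_+}{\beta}S\right)^\beta-\left(1+\frac{\alpha_-}{\beta}S\right)^{-\beta}\right]\,.
\end{equation}
The full $S_\mathrm{g}$ with positive parameters and $\beta\le1$ is covered too, since both its terms are concave. For example, $\beta=1$, $\alpha_+=\sigma_0\gamma$ and $\alpha_-=(1-\sigma_0)\gamma$ give $S_\mathrm{g}=\sigma_0S+(1-\sigma_0)S/(1+\alpha_-S)$. The second term, dropped in \cite{ADOP}, can restore the area law during BBN, but by equation~(\ref{nogo}) it cannot repair the damping.

\section{Observational consequences and results}\label{SecVI}

We have carried out no numerical fit. Equations~(\ref{res1})--(\ref{res3}) determine the background predictions directly:

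\begin{itemize}
\item {\bf Supernovae, BAO, chronometers and the distance ladder:} These depend only on $H(z)$ at $z\le4$ and on $r_\mathrm{drag}$. Any fit to these data that lies in the range (\ref{target}) is reproduced by our entropy with the same $\chi^2$.

\item {\bf Compressed Planck data:} The baryon density, the equality redshift and the three angles keep their Planck values. In $\Lambda$CDM the shift parameter is $\mathcal R=1/\big(\theta_\eq\sqrt{2(1+z_\eq)}\big)$. In this form, which does not presuppose the standard Friedmann equation, it is unchanged as well.

\item {\bf Light elements and black holes:} The primordial abundances are standard. Moreover $S_\mathrm{h}=S$ for every horizon of radius below $1/H_1>2$ pc, which includes all known black holes.
\end{itemize}

The low redshift data can therefore be fitted on their own, within (\ref{target}), at no cost in the CMB angles or in BBN. Table~\ref{tab:examples} gives two examples with a flat $\Lambda$CDM form for $H_\mathrm{L}$. The second reproduces at once the central local value of $H_0$ \cite{H0DN}, the central DESI DR2 values of $\Omega_\mathrm{m0}$ and $hr_\mathrm{drag}=101.54$ Mpc \cite{DESI}, and the three Planck angles.

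\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Shape of $H_\mathrm{L}$&$\Omega_\mathrm{m0}$&$H_0$ (km/s/Mpc)&$r_\mathrm{drag}$ (Mpc)&$\lambda$&$\lambda\wt H/H_\mathrm{L}$&$\sigma_0$\\
\hline
Planck&0.3153&73.04&135.65&1.0843&1&0.85\\
DESI DR2&0.2975&73.50&138.15&1.0647&0.975 to 1.005&0.89\\
\hline
\end{tabular}
\caption{Two targets that satisfy (\ref{target}). Here $\Omega_\mathrm{m0}$ is the shape parameter of $H_\mathrm{L}$, and $\sigma_0$ is the resulting slope of the entropy at $0\le z\le4$.}
\label{tab:examples}
\end{table}

\subsection{Comparison with earlier models}

The first example has almost the slope fitted in \cite{ADOP}. It keeps the high $H_0$ and the form of the dark energy era found there, and it adds standard BBN and the correct damping angle.

In \cite{Pedrotti}, the mean reconstructed history reduces $r_*$ by $7.02\%$ and $r_\mathrm{D}$ by $6.72\%$, and the equality condition is imposed with a tolerance of $2\%$. Here these conditions hold exactly and to all orders, with $x$, $a_*$ and $a_d$ responding to the expansion rate. The BAO ruler, the distance to last scattering and the late time history are matched within the same solution.

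Our proof only locates the enhancement at recombination in the interval $1<\nu<1.3$. Its actual size can be estimated, although we do not prove this estimate. Neglecting the small early contribution to $r_\mathrm{D}$, and taking $\theta_\mathrm{D}^{(\nu)}\propto\nu^{s}$ with $s\approx0.2$ to $0.3$ as above, equation~(\ref{C3}) gives $\nu\approx\lambda^{1/(1-s)}$. A $7\%$ reduction of the sound horizon would then need an enhancement of about $10\%$, compared with the $15\%$ found in \cite{Pedrotti} for a fixed ionization history.

\section{Concluding remarks}\label{SecVII}

We have shown that a horizon entropy can remove the Hubble tension from the background observables considered here without disturbing nucleosynthesis or any of the three CMB angles. At $z>4$ the entropy is a broken area law with four parameters, which are fixed by the three angles and the BAO ruler. A comparison inequality for the recombination equation guarantees that a solution exists for every target in the range (\ref{target}). We have also shown that, at fixed physical densities and under a two-point condition on the late expansion, a convex entropy spoils BBN and a concave one retains the excess damping.

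These results have definite limits. The entropy is phenomenological, and we have not derived it from a counting of states. Recombination is treated in the three-level approximation, and the redshift of last scattering is bounded by equation~(\ref{order}) but not held fixed. Most importantly, equation~(\ref{field}) does not determine the perturbations. The three angles do not by themselves ensure a fit to the full CMB spectra \cite{Pedrotti}, and we make no claim about those spectra or about the growth of structure. Finally, the branch $\beta>1$ of $S_\mathrm{g}$ can have an inflection point and then escapes our obstruction. How closely it can approach the exact solution remains open.

\end{document}
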